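# Square roots of triple product L-values over the eigencurve and two universal deformation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris and Tilouine interpolated square roots of central values of $L(s,f\times g\times h)$ as $f$ varies in a Hida family. We construct the corresponding $p$-adic $L$-function in six variables: $f$ moves in a family of finite slope, and each of $g,h$ moves in the whole three-dimensional generic fibre of the big Hecke algebra. The main step is a zero estimate for the Hecke algebra, which implies that the universal $p$-depleted eigenform is nearly overconvergent.

## 1. Introduction

Throughout, $p$ is odd, $|p|=1/p$, the tame level is one, and an isomorphism $\overline{\mathbf Q}_p\cong\mathbf C$ is fixed.

### Earlier results

Harris and Tilouine [HT, Theorem 2.2.8] treat an ordinary family in the dominant variable $f$, with $g,h$ fixed of level one. Their result has been extended in two directions.

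* **$f$ ordinary.** Darmon–Rotger [DR] and Hsieh [Hs] treat three Hida families, and Hsieh gives a fully explicit formula. Fukunaga [F] and Marannino [M] allow more general families $g,h$. Loeffler [L] lets the non-dominant forms vary in universal deformation spaces, under hypotheses on the residual representations; see also Hao–Loeffler [HL].
* **$f$ of finite slope.** Andreatta–Iovita [AI] and Graham–Pilloni–Rodrigues Jacinto [GPR] construct three-variable functions, with all three forms on eigencurves.

Loeffler [L, §5.5] raises the problem of combining the two. The obstacle is that finite slope projectors require overconvergence, whereas the universal eigenform was known only as a family of $p$-adic modular forms. In the Rankin–Selberg case, Gu [Gu] gives a construction conditional on a conjectural Euler system. We remove this obstacle.

### The main theorem

Let $\mathbf T$ be the big Hecke algebra, generated topologically by $T_\ell,S_\ell$ for $\ell\ne p$. Let $\mathfrak X$ be the reduced rigid generic fibre of $\operatorname{Spf}\mathbf T$. The weight character $\kappa:\mathbf Z_p^\times\to\mathbf T^\times$ satisfies $\kappa(\ell)=\ell^2S_\ell$.

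A normalized eigenform $g$ of weight $k\ge1$, $p$-power level and character $\varepsilon$, together with an integer $j\geq0$, gives a point $\theta^jg\in\mathfrak X$:
$$T_\ell\mapsto \ell^ja_\ell(g),\qquad \kappa(z)\mapsto\varepsilon(z)z^{k+2j}.$$
Write $g^{[p]}=\sum_{p\nmid n}a_n(g)q^n$ and $U=U_p$. Let $\delta$ be the Maass–Shimura operator and $\operatorname{Hol}$ the holomorphic projection.

An **admissible family** is a normalized cuspidal overconvergent eigenform $\mathbf f$ over a reduced affinoid $\Omega$, of weight $\kappa_\Omega$ and with $U$-eigenvalue $\alpha\in\mathcal O(\Omega)^\times$, subject to the following conditions. Put $\mathbf w=\kappa_\Omega'(1)$. There is an integer $\sigma\ge0$ such that for all $y\in\Omega$:

1. $v_p(\alpha(y))<\sigma+1$;
2. $\mathbf w(y)\notin\{2,\dots,\sigma+1\}$;
3. the generalized Hecke eigenspace of $\mathbf f_y$ in overconvergent forms is a line.

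Let $\lambda_y$ be the Hecke-equivariant functional on overconvergent forms with $\lambda_y(\mathbf f_y)=1$.

For example, let $f$ be a level one eigenform of weight $k$ with Hecke roots $\alpha\ne\beta$ at $p$, and suppose $v_p(\alpha)<k-1$. By Coleman's theory, $f_\alpha=f(z)-\beta f(pz)$ lies in an admissible family over a closed disc in weight space.

Define the reduced rigid space
$$\mathcal Y=\{(y,x_1,x_2)\in\Omega\times\mathfrak X\times\mathfrak X:\ \kappa_\Omega(y)=\kappa(x_1)\kappa(x_2)\}.$$
It has dimension six when $\Omega$ is a curve.

**Theorem A.** For every admissible family there is $\mathcal L\in\mathcal O(\mathcal Y)$ with the following properties. Let $(y,\theta^ag,\theta^bh)\in\mathcal Y$, where $g,h$ have weights $k_1,k_2\ge1$ and arbitrary $p$-power levels, and $g$ is cuspidal. Put $r=a+b$, $k=k_1+k_2+2r$ and $k^*=k-r-1$.

**(i)** $\mathcal L(y,\theta^ag,\theta^bh)=\lambda_y\big(\operatorname{Hol}(\delta^ag^{[p]}\cdot\delta^bh^{[p]})\big)$.

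**(ii)** If $h$ is cuspidal and $\mathbf f_y=f_\alpha$ with $f$ of level one, then
$$\mathcal L(y,\theta^ag,\theta^bh)^2=\frac{\gamma(\frac12,\pi_g\times\pi_h\otimes\chi)}{(1-\frac\beta\alpha)^2(1-\frac\beta{p\alpha})^2}\cdot\frac{\Lambda^{(p)}(f,g,h)}{2^{2k+2}\langle f,f\rangle^2},$$
where
$$\Lambda^{(p)}(f,g,h)=\Gamma_{\mathbf C}(k^*)\Gamma_{\mathbf C}(k_1+r)\Gamma_{\mathbf C}(k_2+r)\Gamma_{\mathbf C}(r+1)\,L^{(p)}(k^*,f\times g\times h).$$

**(iii)** If $\Omega$ is a closed disc in weight space containing an integer weight, then $\mathcal L$ is determined by its values at the points in (ii).

Here $\pi_g,\pi_h$ are the unitary local components at $p$, and $\chi$ is unramified with $\chi(p)=\beta p^{(1-k)/2}$. The $\gamma$-factor is taken for an unramified additive character. The point $k^*$ is the centre of symmetry, and $L^{(p)}$ omits the Euler factor at $p$. Also $\Gamma_{\mathbf C}(s)=2(2\pi)^{-s}\Gamma(s)$ and $\langle f,f\rangle=\int_{\mathrm{SL}_2(\mathbf Z)\backslash\mathfrak H}|f|^2y^{k-2}dx\,dy$.

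If $g,h$ have level one, with Hecke roots $\alpha_{g,i},\alpha_{h,j}$, then $\gamma\cdot L^{(p)}=\mathcal E^2L$, where $\mathcal E=\prod_{i,j}(1-\beta\alpha_{g,i}\alpha_{h,j}p^{-k^*})$ is the factor of [DR].

No condition is imposed on residual representations, and $g,h$ may be supercuspidal at $p$. Restricting $x_2$ to the Eisenstein family gives, unconditionally, a function on $\Omega\times\mathfrak X$ that interpolates the finite slope analogues of the Rankin–Selberg periods of [L, §4]. We do not treat tame level greater than one or critical slope, and we make no claim that $\mathcal L$ is bounded.

The method also gives the following.

**Theorem B.** Let $\operatorname{Sp}A\to\mathfrak X$ be a map from a reduced affinoid, at all of whose points $0$ is a Hodge–Tate–Sen weight. Then $\sum_{p\nmid n}T_nq^n\in A[[q]]$ is a family of overconvergent modular forms.

Pan [P1, Theorem 6.4.11] proved that a single eigensystem with Sen weights $0,k-1$ is overconvergent if its Galois representation is irreducible at $p$, using the $p$-adic Langlands correspondence. Theorem B holds in families and needs no irreducibility.

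Below, $C$ and $c$ denote positive constants independent of the parameter $n$. They may change from line to line.

## 2. The Hecke algebra

Let $\mathcal H=\mathbf Z_p[T_\ell,S_\ell:\ell\neq p]$. The ring $\mathbf T$ is the inverse limit of the images of $\mathcal H$ acting on $\bigoplus_{4\le k\le n}M_k(\mathrm{SL}_2(\mathbf Z))$. Let $\mathfrak m$ be its Jacobson radical. We use the following known facts. See [Go, E] for the first two and [P2, Lemma 4.4, Remark 4.5] for the third.

**(H1)** $\mathbf T$ is reduced and $p$-torsion-free, and is a finite product of complete Noetherian local rings with finite residue fields. It is topologically generated by a two-dimensional pseudocharacter of $G_{\mathbf Q,\{p,\infty\}}$. Level one eigenforms are Zariski dense in $\operatorname{Spec}\mathbf T$.

**(H2)** Eigenforms of level $\Gamma_1(p^a)$ give points of $\mathbf T$. There is a continuous twisting homomorphism $\mathbf T\to\mathbf T[[\mathbf Z_p^\times]]$ with $T_\ell\mapsto T_\ell[\ell]$ and $S_\ell\mapsto S_\ell[\ell]^2$.

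**(H3)** There is a monic quadratic $P\in\mathcal O(\mathfrak X)[\xi]$ whose roots at each point are the Sen weights. At $\theta^jg$, with $g$ of weight $k$, they are $j$ and $j+k-1$.

For $s\ge1$ put $\mathbf T_s=\sum_{i\geq 0}p^{-i}\mathfrak m^{si}\subset\mathbf T[1/p]$. Let $B_s=\widehat{\mathbf T}_s[1/p]$, with the norm $\|\cdot\|_s$ whose unit ball is the $p$-adic completion $\widehat{\mathbf T}_s$. The affinoids $\mathfrak X_s=\operatorname{Sp}B_s=\{|\mathfrak m|\le p^{-1/s}\}$ exhaust $\mathfrak X$.

For $m\ge1$ let $K_m=\mathbf Z_p^\times\cdot(1+p^mM_2(\mathbf Z_p))$. Let $\Sigma$ be the set of points $\theta^jg$, where $j\ge0$ and $g$ is a cuspidal newform of weight $k\ge2$ with $\pi_g^{K_m}\ne0$. These $g$ have trivial character and bounded level. Call $w=k+2j$ the weight of the point. Let $\Sigma_n\subset\Sigma$ be the finite, Galois-stable set of points of weight $<n$.

**Lemma 2.1.** For $m$ sufficiently large:

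(a) $\Sigma$ is contained in some $\mathfrak X_s$.

(b) For each minimal prime $\mathfrak p$ of $\mathbf T$ there are $c>0$ and a residue class $w_{\mathfrak p}$ modulo $(p-1)p^{m-1}$ with the following property. If $k$ is large, $j\ge0$ and $k+2j\in w_{\mathfrak p}$, then at least $ck$ points $\theta^jg\in\Sigma$ with $g$ of weight $k$ lie on $\operatorname{Spec}\mathbf T/\mathfrak p$.

Statements like (a) are known; see [P2]. Both parts follow from Shimura's observation that cohomology modulo $p^m$ is essentially independent of the weight.

*Proof.* Let $Y_m$ be the open adelic modular curve of level $K_m$. Its components have free fundamental groups, so $H^1$ commutes with reduction modulo $p^m$.

For even $k$, let $L_{k,j}$ be the determinant twist of $\operatorname{Sym}^{k-2}\mathbf Z_p^2$ for which the eigensystems in $H_{k,j}=H^1(Y_m,L_{k,j})$ have the form $\theta^jg$. By Eichler–Shimura, $H_{k,j}\otimes\overline{\mathbf Q}_p$ is semisimple, and its cuspidal systems are the $\theta^jg\in\Sigma$ with $g$ of weight $k$. Their multiplicities $2\dim\pi_g^{K_m}$, and the dimension of the Eisenstein part, are bounded in terms of $m$.

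The group $K_m$ acts on $L_{k,j}/p^m$ by a scalar character $\omega_w$, which depends only on $w=k+2j$ modulo $(p-1)p^{m-1}$. Hence, as $\mathcal H$-modules,
$$H_{k,j}/p^m\cong H^1\big(Y_m,(\mathbf Z/p^m)(\omega_w)\big)^{\oplus(k-1)}.\tag{1}$$

(a) By (1), an ideal $\mathfrak a\subset\mathcal H$ of finite index kills every $H_{k,j}/p$. Thus $|\mathfrak a|\le1/p$ on $\Sigma$. The closure of $\mathfrak a$ in $\mathbf T$ has finite index, so it contains a power of $\mathfrak m$.

(b) Put $\eta=T_2^2-9S_2$. It kills $H^0$ with constant coefficients at every level, since there $T_2=3[2]$ and $S_2=[2]^2$ for a permutation $[2]$ of the components. Passing to a level that trivializes $L_{k,j}/p^a$, we see that $\eta$ kills $H^0(Y_m,L_{k,j}/p^a)$ for all $a$. It therefore kills the torsion of $H_{k,j}$.

Also $\eta$ is nonzero at every level one eigenform of weight $k\geq4$. For cusp forms this follows from $a_2^2\le8\cdot2^{k-2}$, and for Eisenstein series from the fact that $a_2$ is odd.

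Choose $t\in\mathbf T\setminus\mathfrak p$ lying in all other minimal primes, and a level one eigenform $f_0$ of weight $k_0$ with $t(f_0)\ne0$. Take $m>v_p((\eta t)(f_0))$, and let $w_{\mathfrak p}$ be the class of $k_0$. One $m$ works for all $\mathfrak p$.

Given $k+2j\in w_{\mathfrak p}$, choose $t'\in\mathcal H$ agreeing with $t$ at $f_0$ and at all systems in $H_{k,j}$. This is possible because the image of $\mathcal H$ in a finite $\mathbf Z_p$-algebra is closed. Then $\eta t'$ is nonzero on $H_{k_0,0}/p^m$. By (1), the module $\eta t'H_{k,j}$ needs at least $k-1$ generators.

This module is a quotient of the free module $t'(H_{k,j}/\mathrm{torsion})$. So $t$ has rank at least $k-1$ on $H_{k,j}\otimes\overline{\mathbf Q}_p$. Every system at which $t\ne0$ lies on $\operatorname{Spec}\mathbf T/\mathfrak p$, and the multiplicity bounds give (b). ∎

Fix such an $m$. Put $\Gamma=1+p\mathbf Z_p$ and $u=\kappa(1+p)-1\in\mathfrak m$.

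**Lemma 2.2.** We have $\dim\mathbf T\le4$ and $\dim\mathbf T/(p,u)\le2$.

*Proof.* The number of CM newforms of weight $k$ and bounded level is bounded independently of $k$. By Lemma 2.1(b), each component therefore contains a point $x=\theta^jg$ with $g$ cuspidal, non-CM and of weight $k>2$.

Let $V_x$ be its Galois representation. It is absolutely irreducible, so the tangent space of $\mathbf T[1/p]$ at $x$ embeds in $H^1(G_{\mathbf Q,\{p,\infty\}},\operatorname{ad}V_x)$. Newton and Thorne [NT] prove that $H^1_f(\mathbf Q,\operatorname{ad}V_x)=0$ for every non-CM newform of weight at least 2. By local duality and the Bloch–Kato dimension formula, the tangent space has dimension at most
$$\dim (H^1/H^1_f)(\mathbf Q_p,\operatorname{ad}V_x)=\dim H^1_f(\mathbf Q_p,\operatorname{ad}V_x(1))=3.$$
Indeed, $\operatorname{ad}V_x(1)$ has Hodge–Tate weights $2-k,1,1,k$, of which three are positive and none is zero. Thus each component of $\mathbf T$ has dimension at most 4.

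Twisting by the universal character of $\Gamma$ gives a map $\mathbf T/p\to(\mathbf T/(p,u))[[z]]$. It is surjective modulo $z$ and sends $u$ to $2z+z^2$, so it is surjective. Since $\dim\mathbf T/p\le3$, the second assertion follows. ∎

## 3. A zero estimate

**Theorem 3.1.** For every $s_0$ there are $s\ge s_0$, with $\Sigma\subset\mathfrak X_s$, and $C,c>0$ such that, for all $n$ and all $t\in B_s$ vanishing on $\Sigma_n$,
$$\sup_{\mathfrak X_{s_0}}|t|\le Cp^{-cn}\|t\|_s.$$

The proof uses Schwarz's lemma in the manner of transcendence theory.

Fix a minimal prime $\mathfrak p$ and put $R=\mathbf T/\mathfrak p$. By Lemma 2.2, there are $z_1,z_2\in\mathfrak mR$ such that $R$ is finite over $\Lambda=\mathbf Z_p[[u,z_1,z_2]]$. Write $D(r)$ for the closed polydisc of radius $r$ in these coordinates and $|\cdot|_r$ for its Gauss norm.

By Lemma 2.1(a), we can choose $1/p\le r_0<r_1<r_2<1$ in $p^{\mathbf Q}$ such that $\Sigma\cap\operatorname{Spec}R$ maps into $D(r_0)$.

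**Lemma 3.2.** If $\tau\in\Lambda[1/p]$ vanishes on the image of $\Sigma_n\cap\operatorname{Spec}R$, then $|\tau|_{r_1}\le Cp^{-cn}|\tau|_{r_2}$.

*Proof.* We may assume that $n$ is large. The algebra $(R\otimes_\Lambda\mathcal O(D(r_1)))_{\rm red}[\xi]/(P)$ is finite over $\mathcal O(D(r_1))$. So $\xi$ satisfies in it a monic polynomial $\Phi\in\mathcal O(D(r_1))[\xi]$. Let $d_0=\deg\Phi$, and let $C_0\ge1$ bound the coefficients of $\Phi$.

Let $w\in w_{\mathfrak p}\cap[n/2,n)$ and put $u_w=(1+p)^w-1$. The fibres of $\operatorname{Spec}R\to\operatorname{Spec}\Lambda$ have bounded size. Lemma 2.1(b) and (H3) therefore give:

> $(*)$ For each integer $0\le j\le n/8$, the functions $\tau$ and $\Phi(j)$ have at least $c_0n$ common zeros in $D(r_0)\cap\{u=u_w\}$.

*Step 1: a fixed weight.* Put $\tau_w=\tau(u_w,z_1,z_2)$ and suppose $\tau_w\neq0$. Let $d$ be the largest total degree of a term attaining $|\tau_w|_{r_1}$. Then
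$$|\tau_w|_{r_1}\le(r_1/r_2)^d|\tau|_{r_2}.\tag{2}$$
We claim that $d\ge cn$, uniformly in $w$ and $\tau$.

Extend scalars to $\mathbf C_p$ and rescale so that $r_1$ becomes $1$ and $r_0$ becomes $\rho=r_0/r_1$. After a change of coordinates in $\mathrm{GL}_2(\mathcal O_{\mathbf C_p})$, the series $\tau_w$ is $z_2$-distinguished of degree $d$. By Weierstrass division, $B=\mathbf C_p\langle z_1,z_2\rangle/(\tau_w)$ is free over $\mathbf C_p\langle z_1\rangle$, with orthonormal basis $1,\dots,z_2^{d-1}$. Put
$$\Psi(\xi)=\det(\Phi(\xi)\mid B)\in\mathbf C_p\langle z_1\rangle[\xi].$$
This polynomial is monic of degree $dd_0$, and $|\Psi(j)|_1\le C_0^d$ for $j\in\mathbf Z$.

If $\Psi(j)\ne0$, its order of vanishing at a point is the length of $B/\Phi(j)B$ over that point. By $(*)$, for $0\le j\le n/8$ it has at least $c_0n$ zeros in $|z_1|\le\rho$, counted with multiplicity. Hence $|\Psi(j)|_\rho\le\rho^{c_0n}C_0^d$. This also holds if $\Psi(j)=0$.

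If $dd_0>n/8$, the claim holds. Otherwise take the $dd_0$-th finite difference of $\Psi$ at $0$, which equals $(dd_0)!$. We get
$$p^{-dd_0}\le|(dd_0)!|\le\rho^{c_0n}C_0^d,$$
and again $d\ge cn$. By (2), $|\tau_w|_{r_1}\le p^{-c_1n}|\tau|_{r_2}$ for a fixed $c_1>0$.

*Step 2: interpolation in the weight.* Let $d'=\lfloor\epsilon n\rfloor$ with $\epsilon>0$ small. Choose $d'+1$ consecutive members $w$ of $w_{\mathfrak p}\cap[n/2,n)$. Divide:
$$\tau=Q\prod_w(u-u_w)+\tau',\qquad\deg_u\tau'\le d'.$$
The first term has $r_1$-norm at most $(r_1/r_2)^{d'+1}|\tau|_{r_2}$. For the second, note that
$$\prod_{w'\ne w}|u_w-u_{w'}|\ge p^{-md'}|d'!|\ge p^{-(m+1)d'}.$$
Lagrange's formula then gives $|\tau'|_{r_1}\le p^{(m+1)d'-c_1n}|\tau|_{r_2}$. Taking $\epsilon<c_1/(2m+2)$ finishes the proof. ∎

Applying the lemma to an element of the kernel of $\Lambda\to R$, and letting $n\to\infty$, shows that this map is injective. In particular $\mathfrak X$ has dimension three. Let $N:R[1/p]\to\Lambda[1/p]$ be the field norm. Fix $s_1\ge s_0$ such that, for every $\mathfrak p$, all points of $\operatorname{Spec}R$ above $D(r_2)$ lie in $\mathfrak X_{s_1}$.

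**Lemma 3.3.** For $t\in R$ and $x\in\mathfrak X_{s_1}\cap\operatorname{Spec}R$, we have $|t(x)|\le C|N(t)|_{1/p}^{\,c}$.

*Proof.* Let $R'$ be the integral closure of $\Lambda$ in a Galois closure of $\operatorname{Frac}R$. It is a complete local domain, finite over $\Lambda$. Let $\operatorname{ord}$ be the order function of its maximal ideal.

The Izumi–Rees theorem ([Re]; see [Ro, Theorem 3.35]) says that in a complete Noetherian local domain
$$\operatorname{ord}(ab)\le C(\operatorname{ord}a+\operatorname{ord}b+1).$$
Conjugates of $t$ have the same order, so $\operatorname{ord}N(t)\le C(\operatorname{ord}t+1)$. If $|N(t)|_{1/p}=p^{-i}$, then $N(t)\in(p,u,z_1,z_2)^i$, and so $\operatorname{ord}t\ge ci-1$. A power of the maximal ideal of $R'$ lies in $\mathfrak mR'$. Evaluating at a point of $R'$ above $x$ gives the bound. ∎

*Proof of Theorem 3.1.* Take $s\ge2s_1$. The constants below do not depend on $s$.

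The ring $\mathbf T[1/p]$ is dense in $B_s$, and vanishing on $\Sigma_n$ is a finite set of continuous linear conditions. So it suffices to treat $t\in\mathbf T_s$ vanishing on $\Sigma_n$.

Put $a=\lceil n/s\rceil$. Split the sum defining $\mathbf T_s$ at $i=a$ to write $t=t_1+t_2$, where
$$t_1\in p^{-a}\mathbf T,\qquad \sup_{\mathfrak X_{s_1}}|t_2|\le p^{-n/2s_1}.$$

Work on one component. The value of $N(t)$ at a point of $D(r_2)$ is a product of values of $t$ at points above it. Thus $|N(t)|_{r_2}\le1$, and likewise $|N(t)-N(t_1)|_{r_2}\le p^{-n/2s_1}$. Since $t$ divides $N(t)$, Lemma 3.2 applies to $N(t)$. Therefore $|N(t_1)|_{1/p}\le Cp^{-cn}$.

Lemma 3.3, applied to $p^at_1$, now gives $|t_1|\le Cp^{a-c_2n}$ on $\mathfrak X_{s_1}\cap\operatorname{Spec}R$, with $c_2>0$ independent of $s$. Choose $s>2/c_2$ for all of the finitely many components. ∎

In particular, an analytic function on $\mathfrak X$ that vanishes on $\Sigma$ is zero.

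## 4. The universal eigenform is nearly overconvergent

### Standard facts

In this section $A$ is a reduced $\mathbf Q_p$-affinoid algebra with its supremum norm. For $F\in A[[q]]$, let $|F|$ be the supremum of the norms of its coefficients. Put $\theta=q\,d/dq$ and $e=\frac1{12}-2\sum_{n\geq1}\sigma_1(n)q^n$.

For small rational $v\ge0$, let $Z(v)\subset X_1(p)$ be the component containing $\infty$ of the locus where the Hasse invariant has valuation at most $v$. Write $|\cdot|_v$ for the supremum norm on it. We use the following facts from [C, CM, B, Pi]. For (O4), see [HX, AI].

**(O1)** The norm $|\cdot|_0$ is the $q$-expansion norm, and $Z(v)\setminus Z(0)$ is a finite union of annuli. For fixed $M$ and small $v$, the canonical subgroup embeds $Z(v)$ in the modular curve of level $\Gamma^{(M)}=\Gamma_1(p)\cap\Gamma_0(p^M)$.

**(O2)** There is an Eisenstein family in $1+q\mathbf Z_p[[\Gamma]][[q]]$. Write $E_\kappa$ for its specialization at $\kappa|_\Gamma$, and $E_w$ when $\kappa(\gamma)=\gamma^w$. The form $E=E_1$ is classical of weight one on $\Gamma_1(p)$, and $E\equiv1\pmod p$. For small $v$, we have $|E_w/E^w-1|_v<1$ for all integers $w\geq 0$.

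**(O3)** For $\kappa:\mathbf Z_p^\times\to A^\times$ and small $v>0$, put
$$M_\kappa(v)=E_\kappa\cdot\big(\mathcal O(Z(v))\widehat\otimes A\big),\qquad |F|_v=|F/E_\kappa|_v.$$
This is the sum of the spaces of overconvergent forms whose weights agree with $\kappa$ on $\Gamma$. The Hecke and diamond operators act continuously, compatibly with base change, and $U$ is compact. A classical form of $p$-power level and weight-character $\kappa$ lies in $M_\kappa(v)$ for small $v$.

**(O4)** The map $F\mapsto E^{-2}(\theta F-\kappa'(1)eF)$ is a continuous endomorphism of $M_\kappa(v)$ for small $v$.

Following Urban [U], we represent nearly holomorphic forms by polynomial $q$-expansions in $X=-1/(4\pi\operatorname{Im}z)$. Those of weight $w$ are the sums $\sum_iQ_i\,(e+X)^i$ with $Q_i$ modular of weight $w-2i$. For $F\in A[[q]]$ define
$$\delta(FX^i)=\theta(F)X^i+(w-i)FX^{i+1}\quad\text{in weight }w,$$
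$$U(FX^i)=p^iU(F)X^i,\qquad V(FX^i)=p^{-i}F(q^p)X^i.$$
Then $U\delta=p\,\delta U$ and $U(Q\cdot VQ')=U(Q)Q'$. Moreover
$$e+X=e^*+pV(e+X),\qquad e^*=e(q)-pe(q^p)\in M_2(\Gamma_0(p)).\tag{3}$$
In particular $U$ preserves nearly holomorphic forms of weight $w$ and level $\Gamma^{(M)}$.

Let $\mathbb A_\rho$ be the Banach algebra of series $\sum F_iX^i$ with $F_i\in A[[q]]$ bounded and $|F_i|\rho^i\to0$. The map $U:\mathbb A_\rho\to\mathbb A_{p\rho}$ has norm at most 1.

Put $Y=(e+X)/E^2$. If $\rho\ge p$, then $\rho\geq|e|$. Each element of $\mathbb A_\rho$ is then uniquely of the form $\sum F_iY^i$, and its norm is $\max|F_i|\rho^i$.

### Approximation by classical forms

Say that $F$ is **$(\epsilon,c)$-approximable in weight $\kappa$** by modular forms if for each $n\ge0$ there are modular forms $F_{n,w}$, $0\le w<n$, of weight $w$ and level $\Gamma^{(M)}$ with coefficients in $A$, such that
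$$\Big|\sum_w\gamma^wF_{n,w}-\kappa(\gamma)F\Big|\le\epsilon p^{-cn}\qquad\text{for all }\gamma\in\Gamma.\tag{4}$$
The case $n=0$ says that $|F|\le\epsilon$. Approximability in $\mathbb A_\rho$ by nearly holomorphic forms is defined in the same way.

The next lemma is a $p$-adic Bernstein–Walsh theorem. A similar convexity argument is used in [GPR].

**Lemma 4.1.** Given $c$ and $M$, there are $v>0$ and $C$ such that every $F$ that is $(\epsilon,c)$-approximable in weight $\kappa$ by modular forms lies in $M_\kappa(v)$, with $|F|_v\le C\epsilon$.

*Proof.* Fix a small $v_0>0$. On each annulus in (O1), the logarithm of the supremum of a function on a circle is convex in the logarithm of the radius. Hence
$$|\phi|_{tv_0}\le|\phi|_0^{1-t}|\phi|_{v_0}^t\qquad(0\le t\le1).\tag{5}$$

If $Q$ is modular of weight $w$ and level $\Gamma^{(M)}$, then $Q/E^w$ is a rational function of degree $O(w)$ without poles on $Z(v_0)$. If its Laurent series on a circle is dominated by the $i$-th term, it has degree $|i|$ on that circle. The slopes of the convex functions above are therefore $O(w)$. With (O2), this gives
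$$|Q/E_w|_{v_0}\le C^w|Q|.\tag{6}$$
Both (5) and (6) hold with coefficients in $A$, by applying them at each point of $\operatorname{Sp}A$.

Put $\phi_n=\sum_wF_{n,w}/E_w$. The $q$-coefficients of the inverse of the Eisenstein family are $\mathbf Z_p$-valued measures on $\Gamma$. Integrating (4) against them gives
$$|\phi_n-F/E_\kappa|\le\epsilon p^{-cn}.$$

Next let $\gamma_0=1+p$. By (4), $|\sum_w H(\gamma_0^w)F_{n,w}|\le\epsilon$ for all $H\in\mathbf Z_p[\xi]$. Taking $H=\prod_{w'\ne w}(\xi-\gamma_0^{w'})$ gives $|F_{n,w}|\le\epsilon p^{2n}$. By (6), $|\phi_n|_{v_0}\le\epsilon C^n$.

Apply (5) to $\phi_{n+1}-\phi_n$. For $v$ small in terms of $c$ and $M$, we obtain $|\phi_{n+1}-\phi_n|_v\le C\epsilon p^{-cn/2}$. Since $\phi_0=0$, the $\phi_n$ converge on $Z(v)\times\operatorname{Sp}A$ to a function of norm at most $C\epsilon$. Its $q$-expansion is $F/E_\kappa$. ∎

Define the universal polynomial $q$-expansion
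$$\mathcal G=\sum_{i\ge0}\frac{P(0)P(1)\cdots P(i-1)}{i!}\,X^i\sum_{p\nmid\nu}\nu^{-i}T_\nu q^\nu .$$
For $g$ of weight $k$, induction on $j$ gives
$$\delta^jg=\sum_i\binom ji(k+j-1)\cdots(k+j-i)\,\theta^{j-i}(g)X^i.$$
So by (H3), **the specialization of $\mathcal G$ at $\theta^jg$ is $\delta^jg^{[p]}$.**

**Proposition 4.2.** For any map $\operatorname{Sp}A\to\mathfrak X$ there are $\rho,C,c,M$ such that the pullback of $\mathcal G$ is $(C,c)$-approximable in $\mathbb A_\rho$, in weight $\kappa$, by nearly holomorphic forms.

*Proof.* The map factors through some $\mathfrak X_{s_0}$. Take $s$ from Theorem 3.1 and let $\varphi:B_s\to A$ be the induced map. Let $J_n\subset B_s$ be the ideal of $\Sigma_n$. By the theorem, $\varphi|_{J_n}$ has norm at most $Cp^{-cn}$.

The norm of $B_s$ takes values in $|\mathbf Q_p|$, so there is a linear projection $\operatorname{pr}_n:B_s\to J_n$ of norm at most 1. Put $\varphi_n=\varphi\circ(1-\operatorname{pr}_n)$. Then $\|\varphi-\varphi_n\|\le Cp^{-cn}$. Since $\varphi_n$ kills $J_n$, it is a Galois-invariant combination $\sum_{x\in\Sigma_n}c_x\operatorname{ev}_x$ with $c_x\in A\otimes\overline{\mathbf Q}_p$.

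Let $F_{n,w}=\sum c_x\mathcal G_x$, the sum running over the $x\in\Sigma_n$ of weight $w$. This is nearly holomorphic of weight $w$, of level bounded independently of $n$, with coefficients in $A$. Lift the coefficients of $P$ to $B_s$. Then
$$\sum_w\gamma^wF_{n,w}=\varphi_n(\kappa(\gamma)\mathcal G).$$
The coefficient of $q^\nu X^i$ in $\kappa(\gamma)\mathcal G$ has $B_s$-norm at most $C_1^i$, uniformly in $\nu$ and $\gamma$. So (4) holds in $\mathbb A_\rho$ for $\rho<1/C_1$. ∎

*Proof of Theorem B.* If $P(0)=0$ in $A$, then $\mathcal G=\sum_{p\nmid\nu}T_\nu q^\nu$ does not involve $X$. Choose $\mu$ with $|p^\mu e|\le\rho$, and substitute $X=-p^\mu e(q^{p^\mu})$ in Proposition 4.2. This does not increase norms. It turns $e+X$ into a modular form of weight 2 on $\Gamma_0(p^\mu)$, so it turns the approximants into modular forms. Now apply Lemma 4.1. ∎

**Theorem 4.3.** Let $\mathcal G_1,\mathcal G_2$, of weights $\kappa_1,\kappa_2$, be the pullbacks of $\mathcal G$ under two maps $\operatorname{Sp}A\to\mathfrak X$. There are $v,\rho,C>0$ such that for all large $\mu$,
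$$U^\mu(\mathcal G_1\mathcal G_2)=\sum_{i\ge0}F_iY^i,\qquad F_i\in M_{\kappa_1\kappa_2}(v),\qquad|F_i|_v\le C(p^\mu\rho)^{-i}.$$

*Proof.* Multiply the approximants of index $\lfloor n/2\rfloor$ from Proposition 4.2. This shows that $\mathcal G_1\mathcal G_2$ is $(C,c)$-approximable in weight $\kappa_1\kappa_2$ in some $\mathbb A_\rho$. Hence $U^\mu(\mathcal G_1\mathcal G_2)$ is $(C,c)$-approximable in $\mathbb A_{p^\mu\rho}$, with the same $C,c,M$.

Suppose $p^\mu\rho\ge p$. Taking the coefficient of $Y^i$ is a map of norm $(p^\mu\rho)^{-i}$. It sends a nearly holomorphic form $\sum Q_a(e+X)^a$ of weight $w$ to the modular form $E^{2i}Q_i$ of weight $w$. So $F_i$ is $(C(p^\mu\rho)^{-i},c)$-approximable by modular forms, and Lemma 4.1 applies. ∎

## 5. Construction of the L-function

Fix an admissible family. Put $A_0=\mathcal O(\Omega)$ and $\mathcal M=M_{\kappa_\Omega}(v)$, with $v$ small, and let $\mathcal P_i=\bigoplus_{a\le i}\mathcal MY^a$.

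### The functional

Let $J$ be the ideal of $\mathbf f$ in the $A_0$-algebra generated by $U$, the $T_\ell$ and the diamond operators. Since $U$ is compact and $\alpha$ is a unit, $(U-\alpha)\mathcal M$ is closed with finitely generated quotient. So $\mathcal M/J\mathcal M$ is a finite Banach $A_0$-module.

By condition 3 and Riesz theory, every fibre of this module is a line spanned by $\mathbf f_y$. As $A_0$ is reduced, $\mathcal M/J\mathcal M$ is free on $\mathbf f$. This gives a continuous Hecke-equivariant map $\lambda_0:\mathcal M\to A_0$ specializing to the $\lambda_y$.

Put $b_0=V(E^2)/E^2$ and $b_1=e^*/E^2$. For small $v$ these lie in $\mathcal O(Z(v))$, and $|b_0|_v\le1$. By (3), $Y=b_1+pb_0V(Y)$, so
$$U(FY^i)=\sum_{a\le i}\binom iap^a\,U(b_0^ab_1^{i-a}F)\,Y^a.\tag{7}$$
Define $\mathcal D(Q)=\delta(E^{-2}Q)$, with $\delta$ taken in weight $\mathbf w-2$.

**Lemma 5.1.** The map $\lambda_0$ extends uniquely to an $A_0$-linear map $\lambda:\mathcal M[Y]\to A_0$ such that $\lambda U=\alpha\lambda$ and $\lambda(\mathcal D\mathcal P_{\sigma-1})=0$. It satisfies $|\lambda(FY^i)|\le C^{i+1}|F|_v$.

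*Proof.* Ramanujan's identity says that $\delta(e+X)-(e+X)^2$ is modular of weight 4. Together with (O4) and the Leibniz rule, it gives
$$\mathcal D(FY^{i-1})\equiv(\mathbf w-i-1)FY^i\pmod{\mathcal P_{i-1}}.$$
By condition 2, $\mathcal P_\sigma=\mathcal M\oplus\mathcal D\mathcal P_{\sigma-1}$, with continuous projections. Both summands are $U$-stable, because $U\mathcal D(Q)=p\mathcal D(U(b_0Q))$. This defines $\lambda$ on $\mathcal P_\sigma$.

For $i>\sigma$ write $\lambda_i(F)=\lambda(FY^i)$, and similarly for smaller indices. By (7), the relation $\lambda U=\alpha\lambda$ on $\mathcal MY^i$ reads
$$\lambda_i\big(\alpha F-p^iU(b_0^iF)\big)=\sum_{a<i}\binom iap^a\lambda_a\big(U(b_0^ab_1^{i-a}F)\big).\tag{8}$$

At each $y$, the compact operator $\alpha^{-1}p^iUb_0^i$ strictly decreases the $q$-expansion norm, by condition 1. So $1$ is not an eigenvalue. Its Fredholm determinant at $1$ is therefore a unit of $A_0$, and $\alpha-p^iUb_0^i$ is invertible. The inverses are uniformly bounded, since $p^iUb_0^i\to0$.

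Thus (8) defines the $\lambda_i$ recursively, and $\|\lambda_i\|\le C\max_{a<i}\|\lambda_a\|\,|b_1|_v^{i-a}$. The exponential bound follows by induction. ∎

By uniqueness, $\lambda$ is compatible with shrinking $v$.

### Definition of $\mathcal L$

Let $\operatorname{Sp}A\subset\mathcal Y$ be an affinoid open, and extend scalars from $A_0$ to $A$. For $\rho_1$ large, consider the Banach module
$$\mathcal N=\Big\{\sum F_iY^i:\ F_i\in M_{\kappa_1\kappa_2}(v),\ |F_i|_v\rho_1^i\to0\Big\}\subset\mathbb A_{\rho_1}.$$
By (7) and Lemma 5.1, $U$ and $\lambda$ extend continuously to $\mathcal N$, and $\lambda U=\alpha\lambda$ there. By Theorem 4.3, for $v$ small we have $U^\mu(\mathcal G_1\mathcal G_2)\in\mathcal N$ for all large $\mu$. Set
$$\mathcal L=\alpha^{-\mu}\lambda\big(U^\mu(\mathcal G_1\mathcal G_2)\big)\in A.$$
This is independent of $\mu$, $v$ and $\rho_1$, and is compatible with restriction to smaller affinoids. These elements therefore glue to $\mathcal L\in\mathcal O(\mathcal Y)$.

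### Proof of Theorem A(i)

At the given point, $\mathcal G_1\mathcal G_2$ specializes to $Q=\delta^ag^{[p]}\cdot\delta^bh^{[p]}$. After shrinking $v$, this lies in the fibre of $\mathcal P_r$ at $y$. So the value of $\mathcal L$ is $\lambda(Q)$, with $\lambda$ specialized at $y$.

Since $k>2r$, Shimura's decomposition gives $Q=\sum_{i\le r}\delta^iQ_i$, with $Q_i$ modular of weight $k-2i$ and $Q_0=\operatorname{Hol}(Q)$.

For $1\le i\le\sigma$, we have $\delta^iQ_i=\mathcal D(E^2\delta^{i-1}Q_i)$, which $\lambda$ kills. For $i>\sigma$, consider the image under $\delta^i$ of the classical space containing $Q_i$. The eigenvalues of $U$ on it have valuation at least $i>v_p(\alpha(y))$. So $U-\alpha(y)$ is bijective on it, and $\lambda$ kills it too. Hence $\lambda(Q)=\lambda_y(Q_0)$. ∎

### Proof of Theorem A(iii)

Let $\mathfrak Z\subset\mathfrak X\times\mathfrak X$ be the open and closed locus where $\kappa_1\kappa_2$ agrees with $\kappa_\Omega$ on $\mu_{p-1}$. For $(y,x_1,x_2)\in\Omega\times\mathfrak Z$, let $\psi$ be the unique character trivial on $\mu_{p-1}$ with $\psi^2=\kappa_\Omega(y)/\kappa(x_1)\kappa(x_2)$. By (H2), the rule $(y,x_1,x_2)\mapsto(y,x_1,x_2\otimes\psi)$ defines a surjective morphism $\Omega\times\mathfrak Z\to\mathcal Y$.

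Fix $(x_1,x_2)\in\mathfrak Z\cap\Sigma^2$, of weights $w_1,w_2$. The disc $\Omega$ contains arbitrarily large integer weights $k=w_1+w_2+2j$ with $(p-1)\mid j$. For such $k$ we have $\psi(z)=z^j$. When $k$ is large, $\mathbf f_k$ is classical of slope less than $(k-2)/2$, so it comes from level one. We thus obtain points as in (ii).

If a function on $\mathcal Y$ vanishes at all points in (ii), its pullback has infinitely many zeros on $\Omega\times\{(x_1,x_2)\}$, and so vanishes there. By Theorem 3.1, $\Sigma$ is Zariski dense in $\mathfrak X$. Hence the function is zero. ∎

## 6. The explicit formula

We prove Theorem A(ii). As in [Hs], the method is to reduce Ichino's local integral to a Rankin–Selberg integral. Since $\operatorname{Hol}\circ\delta=0$, the Leibniz rule allows us to take $(a,b)=(r,0)$, at the cost of a sign that disappears on squaring.

The central characters $\omega_g,\omega_h$ are mutually inverse, because $f$ has level one. All local components are tempered. Put $d(t)=\operatorname{diag}(t,1)$ and $K=\mathrm{GL}_2(\mathbf Z_p)$, and give $K$ and $\mathbf Z_p^\times$ volume one.

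For Whittaker functions $W_1,W_2$ of $\pi_g,\pi_h$, let $\phi_1,\phi_2$ be the automorphic forms whose Whittaker functions are $W_1,W_2$ at $p$, and are those of $\delta^rg$ and $h$ elsewhere. The $p$-depleted forms correspond to $W_i(d(t))=1_{\mathbf Z_p^\times}(t)$.

### Reduction to one constant

Realize $\pi_f$ in the space of smooth functions on $\mathrm{PGL}_2(\mathbf Q_p)$ satisfying
$$\varphi(n\,d(t)x)=\chi^{-1}(t)|t|^{1/2}\varphi(x)\qquad(n\text{ upper unipotent}),$$
with $f$ corresponding to the function equal to $1$ on $K$.

Projecting $\phi_1\phi_2$ to the automorphic representation of $f$ gives an equivariant map $\pi_g\otimes\pi_h\to\pi_f$. Such maps are unique up to a scalar [Pr]. So this map equals $\mathfrak c\cdot I$ for a constant $\mathfrak c$, where
$$I(W_1,W_2)(x)=\int_{\mathbf Q_p^\times}W_1(d(t)x)\,W_2(d(-t)x)\,\chi(t)|t|^{-1/2}\,d^\times t.$$
The integral converges by temperedness. Put $Z(\chi)=\int_KI(W_1,W_2)(x)\,dx$. Then
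$$\langle\phi_1\phi_2,f\rangle=\mathfrak c\,Z(\chi)\,\langle f,f\rangle.\tag{9}$$

In this model $U=p^{k/2-1}\sum_{i\bmod p}\left(\begin{smallmatrix}p&i\\0&1\end{smallmatrix}\right)$. So evaluation at $1$ is a $U$-eigenfunctional, with eigenvalue $p^{(k-1)/2}\chi(p)^{-1}=\alpha$. It sends $f$ to $1$, hence $f(pz)$ to $1/\alpha$ and $f_\alpha$ to $1-\beta/\alpha$. For the depleted vectors, $I(W_1,W_2)(1)=1$. By (i),
$$\mathcal L(y,\theta^ag,\theta^bh)^2=\mathfrak c^2/(1-\beta/\alpha)^2.\tag{10}$$

### The absolute value of $\mathfrak c$

Write $\doteq$ for equality up to a positive constant depending only on $p$. Ichino's formula [I] reads
$$\frac{|\langle\phi_1\phi_2,f\rangle|^2}{\langle f,f\rangle\|\phi_1\|^2\|\phi_2\|^2}\doteq\frac{L^{(p)}(k^*,f\times g\times h)}{\prod_{\star=f,g,h}L^{(p)}(1,\operatorname{Ad}\star)}\,J_\infty J_p.$$
Here $J_v$ is the integral over $\mathrm{PGL}_2(\mathbf Q_v)$ of the product of the matrix coefficients of the three unit vectors.

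Put $\|W\|^2=\int|W(d(t))|^2d^\times t$, and let $L(1,\chi^2)=(1-\beta/p\alpha)^{-1}$ be the local factor. The Rankin–Selberg formula for Petersson norms gives
$$\begin{aligned}
\langle f,f\rangle&\doteq(4\pi)^{-k}\Gamma(k)\,L^{(p)}(1,\operatorname{Ad}f)\,|L(1,\chi^2)|^2,\\
\|\phi_1\|^2&\doteq(4\pi)^{-k_1-2r}\,r!\,\Gamma(k_1+r)\,L^{(p)}(1,\operatorname{Ad}g)\,\|W_1\|^2,\\
\|\phi_2\|^2&\doteq(4\pi)^{-k_2}\Gamma(k_2)\,L^{(p)}(1,\operatorname{Ad}h)\,\|W_2\|^2.
\end{aligned}$$
At $p$, [MV, Lemma 3.4.2] gives $J_p\|W_1\|^2\|W_2\|^2\doteq|Z(\chi)|^2$.

At infinity, let $v_1,v_2$ be unit lowest weight vectors of weights $k_1,k_2$. Normalize the raising operator $\mathsf R$ by $\|\mathsf R^iv_j\|^2=i!\,(k_j)_i$, where $(\cdot)_i$ is the rising factorial. The lowest weight vector of weight $k$ in the tensor product is
$$\sum_{i=0}^r\frac{(-1)^i\,\mathsf R^iv_1\otimes\mathsf R^{r-i}v_2}{i!\,(r-i)!\,(k_1)_i\,(k_2)_{r-i}}.$$
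By Vandermonde's identity its squared norm is $(k^*)_r/\big(r!\,(k_1)_r(k_2)_r\big)$. So the unit vector along $\mathsf R^rv_1\otimes v_2$ has squared projection $(k_2)_r/(k^*)_r$ onto this line. The formal degree in weight $k$ is proportional to $k-1$, and Schur orthogonality gives
$$J_\infty\doteq\frac{(k_2)_r}{(k-1)(k^*)_r}.$$

Now $k^*+r=k-1$, and the four arguments of $\Gamma_{\mathbf C}$ in $\Lambda^{(p)}$ sum to $2k$. Combining the formulas above, we obtain
$$|\langle\phi_1\phi_2,f\rangle|^2=C_p\,2^{-2k-2}\Lambda^{(p)}(f,g,h)\,|L(1,\chi^2)Z(\chi)|^2,$$
where $C_p$ depends only on $p$.

For normalized spherical $W_i$ we have $L(1,\chi^2)Z(\chi)=L(\frac12,\pi_g\times\pi_h\otimes\chi)$, whose squared absolute value is the missing Euler factor. In level one with $r=0$, Watson's formula [W, Theorem 3] and the identity $\Lambda(1,\operatorname{Ad}f)=2^k\langle f,f\rangle$ give $|\langle gh,f\rangle|^2=2^{-2k-2}\Lambda(f,g,h)$. Taking $g=h=\Delta$ and $f$ not orthogonal to $\Delta^2$ shows that $C_p=1$.

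The functional $Z(\chi)$ is nonzero, since $I$ surjects onto the irreducible representation $\pi_f$. Hence (9) gives
$$|\mathfrak c|^2=\frac{\Lambda^{(p)}(f,g,h)\,|L(1,\chi^2)|^2}{2^{2k+2}\langle f,f\rangle^2}.\tag{11}$$

### The argument of $\mathfrak c$

For a cusp form $\phi$ with central character $\omega$, put $\phi^*(x)=\overline{\phi(x\,d(-1)_\infty)}\,\omega(\det x)$. This operation preserves each of our automorphic representations and fixes $f$. It fixes the chosen Whittaker functions away from $p$. At $p$ it replaces $W$ by $W^*(x)=\overline{W(d(-1)x)}\,\omega_p(\det x)$.

Since $\omega_g\omega_h=1$, we have
$$\langle\phi_1^*\phi_2^*,f\rangle=\overline{\langle\phi_1\phi_2,f\rangle},\qquad Z(\chi;W_1^*,W_2^*)=\omega_{h,p}(-1)\,\overline{Z(\chi^{-1};W_1,W_2)}.$$
By (9), $\mathfrak c\,Z(\chi)=\bar{\mathfrak c}\,\omega_{h,p}(-1)Z(\chi^{-1})$.

Jacquet's local functional equation [J, §14], for the Schwartz function $1_{\mathbf Z_p^2}$, says that
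$$L(1,\chi^{-2})Z(\chi^{-1})=\omega_{h,p}(-1)\,\gamma(\tfrac12,\pi_g\times\pi_h\otimes\chi)\,L(1,\chi^2)Z(\chi).$$
Therefore
$$\mathfrak c^2=|\mathfrak c|^2\,\gamma(\tfrac12,\pi_g\times\pi_h\otimes\chi)\,\frac{L(1,\chi^2)}{L(1,\chi^{-2})}.$$
Since $\chi$ is unitary, $|L(1,\chi^2)|^2=L(1,\chi^2)L(1,\chi^{-2})$. Substituting (11) and then using (10) proves Theorem A(ii). ∎
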